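\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\sys}{\operatorname{sys}_2^{\mathrm{st}}}
\newcommand{\cm}[1]{\|#1\|_{\mathrm{comass}}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Td}{Td}

\title[A short proof of stable $2$-systolic rigidity]
{Stable $2$-systoles, scalar curvature and the two-form of a harmonic spinor}
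\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cecchini, Hirsch and Zeidler: a metric on
$\CP^n$ with $\scal\ge 4n(n+1)$ has stable $2$-systole at most $\pi$, and only
the Fubini--Study metric attains this value. In the equality case we take a
limit of the $2$-forms of harmonic spinors, rather than of spinors and
connections. Rellich's theorem then gives the K\"ahler form, and Bishop's volume
comparison identifies the metric. No gauge fixing, nonsmooth connections or
classification theorems of complex geometry are needed.
\end{abstract}

\maketitle

\section{Introduction}

Dirac operators are a main source of sharp inequalities and rigidity theorems
under lower scalar curvature bounds. Llarull \cite{Llarull} used them for the
round sphere, and Goette--Semmelmann \cite{GS} for K\"ahler manifolds of positive
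Ricci curvature. Gromov \cite[Section~5.9]{GromovLectures} applied them to the
stable $2$-systole of $3$-manifolds, and Orikasa \cite{Orikasa} and Stryker
\cite{Stryker} pursued this approach further.

\medskip

Let $(M,g)$ be a closed Riemannian manifold. For
$a\in H_2(M;\Z)/\mathrm{torsion}$, let $\mathbf m(a)$ be the infimum of the
areas of the integral cycles in the class $a$. The stable norm and the stable
$2$-systole are
\[
 \|a\|_{\mathrm{st}}:=\lim_{k\to\infty}\frac{\mathbf m(ka)}{k},
 \qquad
 \sys(M,g):=\min_{a\ne0}\|a\|_{\mathrm{st}}.
\]
We write $J_0$ for the usual complex structure of $\CP^n$, and $g_\FS$ for the
quotient metric of the Hopf fibration of the unit sphere $\Sph^{2n+1}$. Its
lines have area $\pi$ and its scalar curvature is $4n(n+1)$. The purpose of this
paper is to give a simpler proof of the following result of
Cecchini--Hirsch--Zeidler \cite[Theorem~A]{CHZ}.

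\begin{theoremx}\label{thm:A}
Suppose that $M$ is diffeomorphic to $\CP^n$ and carries a Riemannian metric $g$
with $\scal_g\ge4n(n+1)$. Then
\[
 \sys(M,g)\le\pi.
\]
In the case of equality, $g=B^*g_\FS$ for some complex structure $J$ on $M$ and
some biholomorphism $B\colon(M,J)\to(\CP^n,J_0)$.
\end{theoremx}

\begin{remark}
For $n=2$ the theorem can also be deduced from work of LeBrun \cite{LeBrun}, as
explained in \cite{CHZ}. Kumar \cite[Theorem~D]{Kumar} derives the inequality
for odd $n$ from a cowaist estimate. Tsiamis \cite[Theorem~1.2]{Tsiamis} extends
the theorem to a large class of $\Spinc$ manifolds with $b_2=1$, with a
treatment of rigidity inspired by \cite{CHZ}.
\end{remark}

With a few more lines, the argument also gives \cite[Theorem~B]{CHZ}.

\begin{theoremx}\label{thm:B}
Suppose that $M$ is diffeomorphic to $\CP^n\times\Sph^1$ and that
$\scal_g\ge4n(n+1)$. Then $\sys(M,g)\le\pi$. In the case of equality, the
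Riemannian universal cover of $M$ is $(\CP^n,g_\FS)\times\R$.
\end{theoremx}

As in \cite{CHZ}, both theorems come from a bound for scalar curvature in terms
of the comass norm of a characteristic class. We reprove this bound and its
equality case as Theorems~\ref{thm:even} and~\ref{thm:odd}. The inequality is a
quick consequence of the Lichnerowicz formula, and our derivation of it is
essentially that of \cite{CHZ}. Most of the work in \cite{CHZ} concerns
rigidity, which we shorten in two places.

\medskip

The first difficulty is that a cohomology class need not contain a smooth form
of least comass. In \cite{CHZ}, a minimizing sequence of forms is realized by
connections in Coulomb gauge, and $W^{1,p}$ estimates give a limit connection
with $L^\infty$ curvature. The Lichnerowicz formula for this connection, the
equality case of a Clifford algebra estimate and elliptic regularity then show
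that the limit is smooth. We take no limit of connections or spinors. Every
spinor $\psi$ determines a $2$-form $\beta_\psi$, whose Levi-Civita derivative
is bounded by a constant times $|\psi||\nabla\psi|$, \emph{whatever the
connection on the determinant line bundle}. Along a minimizing sequence these
forms therefore subconverge to a parallel form. Expanding a square shows that a
multiple of it is the required smooth minimizer (Lemma~\ref{lem:limit}).

The form $\beta_\psi$ is classical, and \cite{CHZ} uses it for the limit spinor.
What is new here is to use it before passing to the limit, in place of the
compactness and regularity theory for connections. In a related spirit,
\cite[Section~4]{KO-bands} proves rigidity of bands by applying the Poincar\'e
inequality to the squared norms of almost parallel sections.

\medskip

The second difficulty is to recognize the resulting K\"ahler--Einstein metric.
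For this, \cite{CHZ} invokes the theorems of Hirzebruch--Kodaira--Yau
\cite{HK,Yau}, Kobayashi--Ochiai \cite{KO} and Bando--Mabuchi \cite{BM}. We
replace all three by Bishop's inequality on Kobayashi's circle bundle
\cite{Kobayashi} (Lemma~\ref{lem:bishop}). This argument is known in K\"ahler
geometry; see \cite[Section~2.3]{GMSY}, and \cite[Section~2]{Li} for its history.
We include the proof.

\medskip

Section~\ref{sec:notation} fixes notation and states the standard facts about
spinors that we use. Section~\ref{sec:comass} proves the comass bounds, and
Section~\ref{sec:applications} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.
The proof of Theorem~\ref{thm:A} does not use the two subsections on odd
dimensions.

\section{Notation and conventions}\label{sec:notation}

From now on $(M,g)$ is closed, connected and oriented, of dimension $2m$ or
$2m+1$ with $m\ge1$. The symbol $\int$ without a domain denotes integration over
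$M$ against the Riemannian measure, \emph{normalized to have total mass one}.

\subsection{Comass}
At each point, a real $2$-form can be written in a suitable orthonormal coframe
as $\eta=\sum_{k=1}^m\lambda_k\,e^{2k-1}\wedge e^{2k}$ with $\lambda_k\ge0$. Its
Euclidean norm and its comass are given by
\[
 |\eta|^2=\sum_k\lambda_k^2,
 \qquad
 |\eta|_*:=\max_{|X|=|Y|=1}\eta(X,Y)=\max_k\lambda_k.
\]
In particular,
\begin{equation}\label{eq:norms}
 |\eta|^2\le m\,|\eta|_*^2.
\end{equation}
We call $\eta$ \emph{standard} if $\lambda_1=\dots=\lambda_m=1$ everywhere.
This is equivalent to having both $|\eta|_*\le1$ and $|\eta|^2=m$. In dimension
$2m$, a parallel standard form $\omega$ is the K\"ahler form of the parallel
orthogonal complex structure $J$ defined by $g(JX,Y)=\omega(X,Y)$.

Put $\|\eta\|_*:=\max_M|\eta|_*$. The comass norm $\cm{\phi}$ of
$\phi\in H^2(M;\R)$ is the infimum of $\|\eta\|_*$ over the smooth closed forms
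$\eta$ representing $\phi$. It is positive for $\phi\ne0$. The real class
determined by an integral class $c$ is denoted by $c_\R$.

\subsection{\texorpdfstring{$\Spinc$}{Spin-c} structures and Dirac operators}
If $c\in H^2(M;\Z)$ reduces to $w_2(TM)$, then $c=c_1(L)$ for the determinant
line bundle $L$ of some $\Spinc$ structure. Every smooth closed form $\eta$
representing $c_\R$ arises from a unitary connection $A$ on $L$ with curvature
\[
 F_A=-2\pi i\,\eta,
\]
since any given connection can be changed by an imaginary $1$-form. Let $\nabla$
and $D_A$ be the induced connection and Dirac operator on spinors. Clifford
multiplication satisfies $|X\cdot\psi|=|X||\psi|$, and a $2$-form acts by
$\eta\cdot{}=\sum_{a<b}\eta(e_a,e_b)\,e_a\cdot e_b\cdot{}$.

We use three standard facts. The Lichnerowicz formula
\cite[Theorem~D.12]{LM} is
\begin{equation}\label{eq:lich}
 D_A^2=\nabla^*\nabla+\tfrac14\scal_g-\pi i\,\eta\cdot{}.
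\end{equation}
In even dimensions, the index theorem \cite[Theorem~D.15]{LM} gives
\begin{equation}\label{eq:index}
 \operatorname{ind}D_A^+=\langle e^{c/2}\hat A(TM),[M]\rangle.
\end{equation}
Finally, if $\nabla\psi=0$, then contracting the curvature of $\nabla$ gives
$\Ric(X)\cdot\psi=(\iota_XF_A)\cdot\psi$ for all $X\in TM$
\cite[Lemma~3.1]{Moroianu}. Taking lengths, we see that if there is a nonzero
parallel spinor, then
\begin{equation}\label{eq:ricci}
 |\Ric(X)|=2\pi\,|\iota_X\eta|\qquad\text{for all }X\in TM.
\end{equation}

\section{Comass bounds for scalar curvature}\label{sec:comass}

To a smooth spinor $\psi$ we attach the real $2$-form
\[
 \beta_\psi(X,Y):=\operatorname{Re}\langle i\,X\cdot Y\cdot\psi,\psi\rangle.
\]
It is alternating because $X\cdot X\cdot\psi=-|X|^2\psi$.

\begin{lemma}\label{lem:spinor}
Let $F_A=-2\pi i\,\eta$. Every smooth spinor $\psi$ satisfies
\begin{equation}\label{eq:beta}
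 |\beta_\psi|_*\le|\psi|^2,
 \qquad
 |\nabla\beta_\psi|\le2\sqrt m\,|\psi|\,|\nabla\psi|,
\end{equation}
where $\nabla\beta_\psi$ is the Levi-Civita derivative. If $D_A\psi=0$ and
$\int|\psi|^2=1$, then
\begin{equation}\label{eq:main}
 \int|\nabla\psi|^2+\frac14\min_M\scal_g
 \;\le\;\pi\int\langle\eta,\beta_\psi\rangle
 \;\le\;m\pi\,\|\eta\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Unit vectors act by isometries, so $|\beta_\psi|_*\le|\psi|^2$. For every $A$,
the Hermitian metric and Clifford multiplication are parallel. Hence
\[
 (\nabla_Z\beta_\psi)(X,Y)
 =\operatorname{Re}\langle i\,X\cdot Y\cdot\nabla_Z\psi,\psi\rangle
 +\operatorname{Re}\langle i\,X\cdot Y\cdot\psi,\nabla_Z\psi\rangle,
\]
and so $|\nabla_Z\beta_\psi|_*\le2|\psi||\nabla_Z\psi|$. With \eqref{eq:norms}
this proves \eqref{eq:beta}.

By definition,
$\operatorname{Re}\langle i\,\eta\cdot\psi,\psi\rangle
=\langle\eta,\beta_\psi\rangle$. Thus the first inequality in \eqref{eq:main}
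follows by integrating \eqref{eq:lich} against $\psi$. The second holds because
$\langle\eta,\beta_\psi\rangle\le|\eta||\beta_\psi|\le m|\eta|_*|\psi|^2$, again
by \eqref{eq:norms}.
\end{proof}

The next lemma supplies the smooth minimizer. It involves only $2$-forms on the
fixed manifold $(M,g)$.

\begin{lemma}\label{lem:limit}
Let $\eta_j$ be smooth closed representatives of a class $\phi\in H^2(M;\R)$
with $\|\eta_j\|_*\to C>0$. Suppose that there are smooth $2$-forms $\beta_j$
with
\[
 \int|\beta_j|_*\le1,
 \qquad
 \int|\nabla\beta_j|\to0,
 \qquad
 \int\langle\eta_j,\beta_j\rangle\to mC.
\]
Then $\phi=C[\omega]$ for a smooth parallel standard form $\omega$.
\end{lemma}

\begin{proof}
The $\beta_j$ are bounded in $W^{1,1}$. By Rellich's theorem, a subsequence
converges in $L^1$ to a form $\omega$, and $\nabla\omega=0$ weakly. In
coordinates, this says that the first derivatives of $\omega$ are linear in
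$\omega$ with smooth coefficients. So $\omega\in W^{k,1}$ for all $k$, and
$\omega$ is smooth and parallel. In particular, $\omega$ is closed, and
$|\omega|$ and $|\omega|_*$ are constant. Thus
$|\omega|_*=\lim\int|\beta_j|_*\le1$, and $|\omega|^2\le m$.

Since the $\eta_j$ are uniformly bounded and $\beta_j\to\omega$ in $L^1$, we
have $\int\langle\eta_j,\omega\rangle\to mC$. Therefore, by \eqref{eq:norms},
\[
 0\le\int|\eta_j-C\omega|^2
 \le m\|\eta_j\|_*^2-2C\int\langle\eta_j,\omega\rangle+C^2|\omega|^2
 \longrightarrow C^2\bigl(|\omega|^2-m\bigr)\le0.
\]
It follows that $|\omega|^2=m$, so $\omega$ is standard, and that
$\eta_j\to C\omega$ in $L^2$. Hence $\phi$ and $C[\omega]$ have the same pairing
with every closed form of complementary degree. By Poincar\'e duality they are
equal.
\end{proof}

\subsection{Even-dimensional case}
We can now prove \cite[Theorem~C]{CHZ}.

\begin{theorem}\label{thm:even}
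Let $\dim M=2m$. Suppose that $c\in H^2(M;\Z)$ reduces to $w_2(TM)$ and that
$\langle e^{c/2}\hat A(TM),[M]\rangle\ne0$. Put $C:=\cm{c_\R}$. Then
\[
 \min_M\scal_g\le4m\pi C.
\]
If equality holds and $c_\R\ne0$, then $\Ric=2\pi C\,g$, and $g$ is K\"ahler with
K\"ahler class $c_\R/C$.
\end{theorem}

\begin{proof}
By \eqref{eq:index}, the following holds.
\begin{itemize}
\item[(H)] For every smooth closed representative $\eta$ of $c_\R$, there are a
unitary connection $A$ with $F_A=-2\pi i\,\eta$ and a smooth spinor $\psi$ with
$D_A\psi=0$ and $\int|\psi|^2=1$.
\end{itemize}
Choose representatives $\eta_j$ with $\|\eta_j\|_*\to C$, and let $\psi_j$ be
the spinors given by (H). Letting $j\to\infty$ in \eqref{eq:main} proves the
inequality.

Now let $\min_M\scal_g=4m\pi C>0$. Then \eqref{eq:main} forces
\[
 \int|\nabla\psi_j|^2\to0,
 \qquad
 \int\langle\eta_j,\beta_{\psi_j}\rangle\to mC.
\]
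By \eqref{eq:beta} and the Cauchy--Schwarz inequality, also
$\int|\beta_{\psi_j}|_*\le1$ and $\int|\nabla\beta_{\psi_j}|\to0$.
Lemma~\ref{lem:limit} gives a parallel standard form $\omega$ with
$C[\omega]=c_\R$.

Apply (H) once more, to the smooth form $\eta=C\omega$. Since $\|\eta\|_*=C$,
the resulting spinor is parallel by \eqref{eq:main}. So \eqref{eq:ricci} gives
\begin{equation}\label{eq:ricci-omega}
 |\Ric(X)|=2\pi C\,|\iota_X\omega|\qquad\text{for all }X\in TM.
\end{equation}

As $\dim M=2m$, the form $\omega$ is a K\"ahler form for $g$, and
$|\iota_X\omega|=|X|$. Each of the $2m$ eigenvalues of $\Ric$ is therefore
$\pm2\pi C$. Their sum is at least $4m\pi C$, so all of them equal $2\pi C$.
\end{proof}

\subsection{Odd-dimensional case}
Here the harmonic spinors come from spectral flow, as in \cite{CHZ}.

\begin{theorem}\label{thm:odd}
Let $\dim M=2m+1$. Suppose that $c\in H^2(M;\Z)$ reduces to $w_2(TM)$ and that
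$\langle\xi\smile e^{c/2}\hat A(TM),[M]\rangle\ne0$ for some $\xi\in H^1(M;\Z)$.
Put $C:=\cm{c_\R}$. Then
\[
 \min_M\scal_g\le4m\pi C.
\]
If equality holds and $c_\R\ne0$, then the universal cover of $M$ is a
Riemannian product $N\times\R$, where $N$ is a closed K\"ahler manifold with
$\Ric_N=2\pi C\,g_N$. Moreover, $c_\R/C$ has a parallel representative whose
lift is the pullback of the K\"ahler form of $N$.
\end{theorem}

\begin{proof}
Represent $\xi$ by a smooth map $u\colon M\to\mathrm U(1)$. The connections
$A_t:=A+2t\,u^{-1}du$, for $0\le t\le1$, all have curvature $F_A$, and
$D_{A_1}=u^{-1}D_Au$. By the spectral flow formula
\cite[Section~7]{APS}, \cite{Getzler}, the path $D_{A_t}$ has spectral flow
$\pm\langle\xi\smile e^{c/2}\hat A(TM),[M]\rangle\ne0$. So some $D_{A_t}$ has a
nonzero kernel, and (H) holds.

The proof of Theorem~\ref{thm:even}, up to and including \eqref{eq:ricci-omega},
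used only (H) and Lemmas~\ref{lem:spinor} and~\ref{lem:limit}. It thus gives the
inequality and, in the equality case, a parallel standard form $\omega$ in the
class $c_\R/C$ satisfying \eqref{eq:ricci-omega}. Now $K:=\ker\omega$ is a
parallel line field. By \eqref{eq:ricci-omega}, the symmetric endomorphism
$\Ric$ vanishes on $K$ and has eigenvalues $\pm2\pi C$ on $K^\perp$. As before,
the trace makes them all positive. By de~Rham's theorem, the universal cover
splits as $N\times\R$, with $K$ tangent to $\R$. The lift of $\omega$ is pulled
back from a parallel standard form on $N$, and $N$ is closed by Myers' theorem.
\end{proof}

\section{Geometric applications}\label{sec:applications}

\subsection{Stable norm and duality}
By a theorem of Federer \cite[4.10 and Section~5]{Federer}, see also
\cite[4.35]{GromovBook}, the stable norm extends to the norm on $H_2(M;\R)$ that
is dual to the comass norm. Suppose that $H_2(M;\Z)\cong\Z$ is generated by $a$,
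and that $x\in H^2(M;\Z)$ satisfies $\langle x,a\rangle=1$. Then
$\sys(M,g)=\|a\|_{\mathrm{st}}$, and duality of one-dimensional normed spaces
reads
\begin{equation}\label{eq:duality}
 \cm{x_\R}=\frac1{\sys(M,g)}.
\end{equation}

\subsection{Complex projective spaces}
We use Bishop's theorem \cite[Section~11.10]{BC} in the following form. A closed
connected Riemannian $d$-manifold with $\Ric\ge d-1$ has volume at most that of
the unit sphere $\Sph^d$, and equality holds only if it is isometric to
$\Sph^d$.

\begin{lemma}\label{lem:bishop}
Let $(N,g)$ be a closed connected K\"ahler manifold of complex dimension $n$,
with K\"ahler form $\omega$. If $\Ric=2(n+1)g$ and $[\omega]/\pi$ is an integral
class, then $(N,g)$ is isometric to $(\CP^n,g_\FS)$.
\end{lemma}

\begin{proof}
By integrality, there is a principal $\R/2\pi\Z$-bundle $p\colon P\to N$ with a
connection form $\theta$ such that $d\theta=2p^*\omega$. Give $P$ the metric
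$p^*g+\theta^2$. The generator $V$ of the action is then a unit Killing field.
For horizontal $X$, identified with its projection, the Ricci formulas for a
circle bundle (\cite[Section~3]{Kobayashi}, \cite[Lemma~2.6]{Li}) give
\begin{align*}
 \Ric_P(X,X)&=\Ric(X,X)-2|\iota_X\omega|^2=2n|X|^2,\\
 \Ric_P(V,V)&=2|\omega|^2=2n,\\
 \Ric_P(V,X)&=\pm(d^*\omega)(X)=0.
\end{align*}
So $P$ has the Ricci curvature of $\Sph^{2n+1}$. The number
$\int_N(\omega/\pi)^n$ is a positive integer, and hence
\[
 \vol(P)=2\pi\int_N\frac{\omega^n}{n!}\ge\frac{2\pi^{n+1}}{n!}=\vol(\Sph^{2n+1}).
\]
By Bishop's theorem, we may identify $P$ with $\Sph^{2n+1}\subset\R^{2n+2}$.

The Killing field $V$ has the form $V(z)=Iz$ for a skew-symmetric matrix $I$.
Since $|V|=1$, this matrix is also orthogonal, so $I^2=-1$. Thus the circle
action is the Hopf action of the orthogonal complex structure $I$, and its
Riemannian quotient $(N,g)$ is $(\CP^n,g_\FS)$.
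\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Identify $M$ with $\CP^n$ as a smooth manifold. Let $x$ be the hyperplane class,
and put $c:=c_1(\CP^n)=(n+1)x$. Then $c$ reduces to $w_2(TM)$, and
\[
 \langle e^{c/2}\hat A(TM),[M]\rangle=\langle\Td(\CP^n),[\CP^n]\rangle=1.
\]
Theorem~\ref{thm:even} and \eqref{eq:duality} give
\begin{equation}\label{eq:chain}
 4n(n+1)\le\min_M\scal_g\le4n\pi\cm{c_\R}=\frac{4n(n+1)\pi}{\sys(M,g)},
\end{equation}
so $\sys(M,g)\le\pi$.

If $\sys(M,g)=\pi$, then equality holds in Theorem~\ref{thm:even} with
$C=(n+1)/\pi$. So $g$ is K\"ahler, with $\Ric=2(n+1)g$ and K\"ahler class
$\pi x_\R$. Lemma~\ref{lem:bishop} provides an isometry
$B\colon(M,g)\to(\CP^n,g_\FS)$, which is a biholomorphism for $J:=B^*J_0$.
\end{proof}

\begin{remark}
The bound is attained by $g_\FS$. Its K\"ahler form has comass one and
represents $\pi x_\R$, so $\sys(\CP^n,g_\FS)\ge\pi$ by \eqref{eq:duality}. The
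same applies to its product with a circle.
\end{remark}

\subsection{The product with a circle}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Identify $M$ with $\CP^n\times\Sph^1$. Let $x$ and $\xi$ be the pullbacks of the
hyperplane class and of a generator of $H^1(\Sph^1;\Z)$, and put $c:=(n+1)x$.
Then $c$ reduces to $w_2(TM)$, and
$\langle\xi\smile e^{c/2}\hat A(TM),[M]\rangle=\pm1$. Theorem~\ref{thm:odd} and
\eqref{eq:duality} again give \eqref{eq:chain}, and so $\sys(M,g)\le\pi$.

In the case of equality, the universal cover is $N\times\R$, where $N$ is closed
and K\"ahler with $\Ric_N=2(n+1)g_N$. The K\"ahler class of $N$ is the pullback
of $\pi x_\R$ under $N\times\{0\}\to M$, so it is $\pi$ times an integral class.
Lemma~\ref{lem:bishop} shows that $N$ is isometric to $(\CP^n,g_\FS)$.
\end{proof}

\end{document}
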